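\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
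\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\MEBE}{\mathscr{M}^{\mathrm{EBE}}}
\newcommand{\MHecke}{\mathscr{M}^{\mathrm{Hecke}}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hecke modifications, the extended Bogomolny equation,\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
He and Walpuski proved that solutions of the extended Bogomolny equation on $[0,1]\times\Sigma$ with a Dirac type singularity are classified by Hecke modifications of Higgs bundles.
We give a self-contained proof of their theorem whose analytic ingredients are the maximum principle and linear elliptic theory.
A single elementary H\"older estimate yields both the compactness needed for existence and the asymptotics at the singularity.
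\end{abstract}

\section{Introduction}

Kapustin and Witten \cite{KW} attached a Hecke modification of a holomorphic bundle over a Riemann surface $\Sigma$ to every singular monopole on $[0,1]\times\Sigma$, and Norbury \cite{Nor} showed that this construction is bijective.
Witten \cite{Wit} conjectured the same for the extended Bogomolny equation and Higgs bundles.
He and Walpuski \cite{HW} proved the conjecture.
They construct a bounded solution using Simpson's results on the heat flow with boundary conditions \cite{Sim}.
They then determine its behavior at the singularity by the tangent cone technique of \cite{JSW}, which involves a Neumann--Poincar\'e inequality, a Morrey estimate, and the interior estimates of Bando and Siu \cite{BS}.

This article proves the same theorem, for every rank, type, and metric on $\Sigma$, without any of these tools.
The main observation is the following.
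Up to bounded errors, both the matrix $K$ of the unknown Hermitian metric and its inverse are subharmonic.
Thus, if $K\leq X$ and $K^{-1}\leq Y$ on a ball, then the Poisson formula provides better bounds on the ball of half the radius.
The inequality
\[
  \tr\big((X-K)(Y-K^{-1})\big)\geq 0
\]
forces the gap $\tr(XY-1)$ to shrink by a definite factor in this process.
The outcome is a H\"older estimate, Proposition~\ref{Holder}.
At large scales it is a Liouville theorem, which closes a continuity method.
At small scales it shows that the singularity is of Dirac type.

Sections~\ref{Sec_Moduli}--\ref{Sec_Scattering} introduce the two moduli spaces and the map between them, and end with the statement of the correspondence, Theorem~\ref{Main}.
Injectivity is proved in Section~\ref{Sec_Uniqueness} and surjectivity in Sections~\ref{Sec_Holder}--\ref{Sec_Singularity}.
Appendix~\ref{Sec_Several} treats several singularities.

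We rely on textbook results only, but many of the ideas have been used before.
The lift along the Hopf map is due to Kronheimer \cite{Kro}.
We use it in the holomorphic form of Charbonneau and Hurtubise \cite{CH} and Mochizuki and Yoshino \cite{MY}.
The latter article is the closest precedent for our treatment of the singularity; it concerns $\phi=0$ and the Euclidean metric, and appeals to Donaldson's solution of the Dirichlet problem \cite{Don92} where we use Proposition~\ref{Holder}.
The growth bound in Section~\ref{Sec_Uniqueness} appears in \cite{Nor,MY}, and \cite{MY} combines it with the maximum principle as we do.
The trace inequalities of Proposition~\ref{Identities} and the rescaling argument for the gradient go back to Donaldson \cite{Don85} and Simpson \cite{Sim}.
Exhaustion by Dirichlet problems is used in \cite{Sim,Moc,HW}, and Yoshino \cite{Yos} solves a Dirichlet problem by a different continuity method.
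Ours prescribes the curvature as a Hermitian form, as do Fan, Wang, Yang, and Yau \cite{WYY,FWYY} on closed manifolds.
Finally, confining the range of a map by means of Harnack's inequality is an idea of Caffarelli \cite{Caf}, and Li, Li, and Zhang \cite{LLZ} have used subharmonic matrix-valued functions to prove a Liouville theorem.
Interior regularity of bounded Hermitian Yang--Mills metrics is itself known \cite{BS}; what we contribute is the short argument above and the reduction of the correspondence to it.

\paragraph{Conventions}
Laplacians are non-negative, so $v$ is subharmonic if $\Delta v\leq 0$.
In a frame, a Hermitian metric is a matrix $K$ with $|v|^2=v^\dagger Kv$.
Inequalities between self-adjoint matrices refer to quadratic forms.
From linear theory \cite[Chapters 6 and 9]{GT} we use the following, in dimension three.
If $v$ vanishes on the boundary of a smooth domain, then
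\begin{equation}\label{Linear}
  \|v\|_{C^{1,1/4}}\lesssim\|\Delta v\|_{C^0}+\|v\|_{C^0}
  \quad\text{and}\quad
  \|v\|_{C^{j+2,1/4}}\lesssim\|\Delta v\|_{C^{j,1/4}}+\|v\|_{C^0}.
\end{equation}
Here the norms on the right are taken over the part of the domain inside a ball, and those on the left over the part inside a smaller concentric ball.
Moreover, on a compact manifold with boundary the Dirichlet problem for a system of the form $\Delta+(\text{lower order terms})$ is Fredholm of index zero in H\"older spaces.

\section{The two moduli spaces}\label{Sec_Moduli}

The following data are fixed once and for all:
\begin{enumerate}
\item a closed Riemann surface $\Sigma$ with a compatible Riemannian metric;
\item a Higgs bundle $(\sE_0,\varphi_0)$ of rank $n$ over $\Sigma$, that is, a holomorphic vector bundle with a holomorphic $\End(\sE_0)$-valued $1$-form;
\item a Hermitian metric $H_0$ on $\sE_0$;
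\item a point $p=(y_0,z_0)\in(0,1)\times\Sigma$ and $\bk\in\Z^n$ with $k_1\leq\dots\leq k_n$.
\end{enumerate}
Let $A_0$ be the Chern connection of $H_0$ and put $\phi_0:=\varphi_0-\varphi_0^*$.
Give $M:=([0,1]\times\Sigma)\setminus\{p\}$ the product metric and the orientation $\rd y\wedge\vol_\Sigma$.

\begin{definition}
A \textbf{Hecke modification} of $(\sE_0,\varphi_0)$ at $z_0$ of type $\bk$ consists of a Higgs bundle $(\sE_1,\varphi_1)$ over $\Sigma$ and an isomorphism $\eta\colon(\sE_0,\varphi_0)\to(\sE_1,\varphi_1)$ over $\Sigma\setminus\{z_0\}$ such that
\begin{equation}\label{NormalForm}
  \eta(e_j^-)=z^{k_j}e_j^+
\end{equation}
for some holomorphic frames $e^-$ of $\sE_0$ and $e^+$ of $\sE_1$ near $z_0$.
Here $z$ is any holomorphic coordinate centered at $z_0$.
Two Hecke modifications are \textbf{isomorphic} if $\eta'=\zeta\eta$ for an isomorphism $\zeta\colon(\sE_1,\varphi_1)\to(\sE_1',\varphi_1')$.
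The set of isomorphism classes is $\MHecke$.
\end{definition}

\begin{example}
The \textbf{Dirac monopole} $(E_\bk,H_\bk,A_\bk,\xi_\bk)$ lives on $\R^3\setminus\{0\}$.
It is the orthogonal sum of $n$ Hermitian line bundles with connections of curvature $-\frac{ik_j}{2}\vol_{S^2}$, pulled back from $S^2$, together with
\[
  \xi_\bk:=\frac{i}{2r}\diag(k_1,\dots,k_n),\qquad r(x):=|x|.
\]
It satisfies $F_{A_\bk}=*\rd_{A_\bk}\xi_\bk$.
\end{example}

We write $s=\cO(r^\beta)$ if $\nabla_{A_\bk}^js=O(r^{\beta-j})$ as $r\to0$ for \emph{every} $j\geq0$.
A \textbf{framing} of a Hermitian vector bundle over $M$ is an isometry with $(E_\bk,H_\bk)$ over a punctured ball around $p$, in normal coordinates.
Fix a Hermitian vector bundle $(E,H)$ over $M$, a framing, and an isometry with $(\sE_0,H_0)$ over $\{0\}\times\Sigma$.
Both identifications are suppressed in the notation.

\begin{definition}
Consider the triples consisting of a unitary connection $A$ on $E$, a form $\phi\in\Omega^1(M,\fu(E))$ with $\phi(\del_y)=0$, and $\xi\in\Omega^0(M,\fu(E))$ which solve the \textbf{extended Bogomolny equation}
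\begin{equation}\label{EBE}
  F_A-\tfrac12[\phi\wedge\phi]=*\rd_A\xi,\qquad
  \rd_A\phi=*[\xi,\phi],\qquad
  \rd_A^*\phi=0,
\end{equation}
obey the boundary conditions
\begin{equation}\label{BC}
  (A,\phi)|_{\{0\}\times\Sigma}=(A_0,\phi_0),\qquad \xi|_{\{1\}\times\Sigma}=0,
\end{equation}
and have a \textbf{Dirac type singularity}: for some $\alpha\in(0,1)$,
\begin{equation}\label{Dirac}
  A-A_\bk=\cO(r^{\alpha-1}),\qquad \xi-\xi_\bk=\cO(r^{\alpha-1}),\qquad \phi=\cO(1).
\end{equation}
Let $\sG$ be the group of unitary gauge transformations $u$ which equal the identity at $y=0$ and are \textbf{singularity preserving}: $u-u_p=\cO(r^\alpha)$ for some $\alpha>0$ and some $A_\bk$-parallel unitary $u_p$ commuting with $\xi_\bk$.
The set of $\sG$-orbits of such triples is $\MEBE$.
\end{definition}

\begin{remark}
Holomorphic coordinates suit us better than normal coordinates.
Choose $z$ centered at $z_0$ such that the metric of $\Sigma$ is $\lambda|\rd z|^2$ with
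\begin{equation}\label{Lambda}
  \lambda=1+O(|z|^2);
\end{equation}
a substitution $z\mapsto az+bz^2$ achieves this.
Put $t:=y-y_0$.
Since rotations preserve the Dirac monopole up to isomorphism, we may assume that the transition map $\Phi$ between $(t,z)$ and normal coordinates satisfies $\Phi(x)-x=\cO(r^2)$.
Identify $\Phi^*E_\bk$ with $E_\bk$ by parallel transport along the segments from $x$ to $\Phi(x)$.
This preserves parallel endomorphisms.
Because $F_{A_\bk}$ and $\nabla_{A_\bk}\xi_\bk$ are $\cO(r^{-2})$, the differences $\Phi^*A_\bk-A_\bk$ and $\Phi^*\xi_\bk-\xi_\bk$ are $\cO(1)$.
The definitions above therefore read the same in both charts.
From now on we use $(t,z)$, and $r=(t^2+|z|^2)^{1/2}$.
\end{remark}

\section{An equation for a Hermitian metric}\label{Sec_Metric}

\begin{definition}
A \textbf{mini-holomorphic Higgs bundle} over $M$ is a complex vector bundle $V$ with a partial connection $\fd_y$ along $\del_y$, a Cauchy--Riemann operator $\delbar$ along $\Sigma$, and an $\End(V)$-valued $(1,0)$-form $\varphi$ along $\Sigma$, such that the locally defined operators $D_1,D_2,D_3$ given by
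\[
  \fd_y=D_1,\qquad \delbar=\rd\bar z\,D_2,\qquad \varphi=\rd z\,D_3
\]
commute.
A frame annihilated by $D_1$ and $D_2$ is called \textbf{mini-holomorphic}.
\end{definition}

Such frames are obtained by $\fd_y$-parallel transport of holomorphic frames on a slice.
In any of them $D_1=\del_y$, $D_2=\del_{\bar z}$, and $D_3=f(z)$ is a holomorphic matrix.

A Hermitian metric $K$ on $V$ determines a unique unitary triple $(A_K,\phi_K,\xi_K)$ with
\begin{equation}\label{Dictionary}
  D_1=\nabla_y-i\xi,\qquad D_2=\nabla_{\bar z},\qquad \phi=\varphi-\varphi^*.
\end{equation}
In a mini-holomorphic frame, with subscripts on $K$ denoting derivatives,
\begin{equation}\label{Chern}
  \nabla_{A_K}=\rd+K^{-1}K_z\,\rd z+\tfrac12K^{-1}K_y\,\rd y,\qquad i\xi_K=\tfrac12K^{-1}K_y.
\end{equation}
In particular, $\xi_K$ vanishes exactly where $K_y$ does.
The formal adjoints of the $D_a$ with respect to $K$ and the coordinate measure are
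\[
  D_1^*=-K^{-1}\circ\del_y\circ K,\qquad D_2^*=-K^{-1}\circ\del_z\circ K,\qquad D_3^*=f^*=K^{-1}f^\dagger K.
\]
With $(c_1,c_2,c_3):=(1,4/\lambda,4/\lambda)$, define the $K$-self-adjoint endomorphism
\begin{equation}\label{Moment}
  \fm(K):=\sum_{a=1}^3c_a[D_a,D_a^*]
  =-\del_y(K^{-1}K_y)-\frac4\lambda\del_{\bar z}(K^{-1}K_z)+\frac4\lambda[f,f^*].
\end{equation}
Since $\Delta=-\del_y^2-\frac4\lambda\del_z\del_{\bar z}$, we have $\fm(e^vK)=\fm(K)+\Delta v$ for real functions $v$.

\begin{prop}\label{Split}
A unitary triple $(A,\phi,\xi)$ on $(V,K)$ with $\phi(\del_y)=0$ solves \eqref{EBE} if and only if the operators $D_a$ defined by \eqref{Dictionary} commute and $\fm(K)=0$.
\end{prop}

\begin{proof}
Use $*\rd y=\frac{i\lambda}2\rd z\wedge\rd\bar z$ and $*\rd z=i\,\rd y\wedge\rd z$.
The $\rd y\wedge\rd\bar z$ component of the first equation is $[D_1,D_2]=0$, and the $\rd y\wedge\rd z$ component of the second is $[D_1,D_3]=0$.
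The other components containing $\rd y$ are the adjoints of these.
The $\rd z\wedge\rd\bar z$ component of the second equation and the third equation say that the self-adjoint and the skew-adjoint part of $[D_2,D_3]$ vanish.
What remains is $F_{z\bar z}+[f,f^*]-\frac{i\lambda}{2}\nabla_y\xi=0$.
Its left-hand side is $\frac\lambda4\fm(K)$, because $[D_1,D_1^*]=-2i\nabla_y\xi$ and $[D_2,D_2^*]=F_{z\bar z}$.
\end{proof}

\begin{prop}\label{Identities}
Let $K$ and $K'=Kh$ be Hermitian metrics on $V$.
\begin{enumerate}
\item[\textup{(1)}] $\Delta\tr h\leq\tr\big(h\,\fm(K')\big)-\tr\big(h\,\fm(K)\big)$.
\item[\textup{(2)}] If $\fm(K)=\fm(K')=0$, then $\log\tr h$ and $\tr(h+h^{-1})$ are subharmonic.
\item[\textup{(3)}] If $\fm(K)\geq0$ and the Hermitian form $Ks$ lies in the kernel of the linearization of $K\mapsto K\fm(K)$ at $K$, then $|s|^2$ is subharmonic.
\end{enumerate}
\end{prop}

\begin{proof}
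Passing from $K$ to $Kh$ replaces $D_a^*$ with $h^{-1}D_a^*h$. Hence
\[
  \fm(Kh)-\fm(K)=\sum c_a[D_a,h^{-1}B_a]
  \quad\text{with}\quad B_a:=[D_a^*,h],\quad B_a^*=-[D_a,h].
\]
Every endomorphism $T$ satisfies $\sum c_a\tr[D_a,[D_a^*,T]]=\Delta\tr T$.
Multiplying by $h$, taking the trace, and using the Leibniz rule therefore gives
\[
  \tr\big(h(\fm(Kh)-\fm(K))\big)=\Delta\tr h+Q
  \quad\text{with}\quad Q:=\sum c_a|h^{-1/2}B_a|^2.
\]
This proves (1).
By Cauchy--Schwarz, $|\rd\tr h|^2=\sum c_a|\tr B_a|^2\leq Q\tr h$.
Thus, in the situation of (2), $\Delta\log\tr h=-Q/\tr h+|\rd\tr h|^2/(\tr h)^2\leq0$.
The other assertion of (2) follows from (1) and its counterpart with $K$ and $K'$ exchanged.
Finally, the linearized equation is $s\,\fm(K)+\sum c_a[D_a,[D_a^*,s]]=0$.
Multiplying by $s$ and taking the trace yields
\[
  \tr\big(s\,\fm(K)\,s\big)+\tfrac12\Delta|s|^2+\sum c_a\big|[D_a^*,s]\big|^2=0. \qedhere
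\]
\end{proof}

We shall repeatedly use that $\tr(h+h^{-1})\geq2n$, with equality only if $h=1$.

\section{The scattering map}\label{Sec_Scattering}

Suppose that $(A,\phi,\xi)$ represents a point of $\MEBE$.
By Proposition~\ref{Split}, it turns $E$ into a mini-holomorphic Higgs bundle.
Let $(\sE_1,\varphi_1)$ be its restriction to $y=1$.
Parallel transport for $\fd_y$ from $y=0$ to $y=1$ is an isomorphism of Higgs bundles
$\sigma\colon(\sE_0,\varphi_0)\to(\sE_1,\varphi_1)$ over $\Sigma\setminus\{z_0\}$, the \textbf{scattering map}.

\begin{prop}[{cf.\ \cite{KW,Nor,CH,HW}}]\label{Scattering}
$(\sE_1,\varphi_1;\sigma)$ is a Hecke modification of type $\bk$.
\end{prop}

\begin{proof}
Put $\kappa_j:=k_1+\dots+k_j$. It suffices to show that
\begin{equation}\label{Wedge}
  \|\Lambda^j\sigma(z)\|\asymp|z|^{\kappa_j}\quad\text{as }z\to0\quad\text{for }j=1,\dots,n.
\end{equation}
Indeed, $\sigma$ is then meromorphic, so it has a Smith normal form $\diag(z^{\ell_1},\dots,z^{\ell_n})$ with $\ell_1\leq\dots\leq\ell_n$, and \eqref{Wedge} gives $\ell_1+\dots+\ell_j=\kappa_j$.

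Transport outside $|t|\leq\epsilon$ is bounded with bounded inverse and can be ignored.
Along $[-\epsilon,\epsilon]\times\{z\}$, choose an $A_\bk$-parallel unitary frame adapted to the splitting of $E_\bk$.
By \eqref{Dirac}, the transport equation on $\Lambda^jE$ reads
\[
  \dot v=\Big(-\frac{\kappa_j}{2r}-\frac{L}{2r}+a\Big)v,\qquad \|a\|\lesssim|t|^{\alpha-1},
\]
where $L\geq0$ is a constant diagonal matrix with non-trivial kernel.
The first term contributes the scalar factor $\exp(-\kappa_j\int_{-\epsilon}^\epsilon\frac{\rd t}{2r})\asymp|z|^{\kappa_j}$.
The propagator of $-L/2r$ has norm exactly one on every interval.
By iterating Duhamel's formula, adding $a$ changes it by at most $\exp(\int_{-\epsilon}^\epsilon\|a\|\,\rd t)-1$.
For small $\epsilon$ this is less than $\frac12$, uniformly in $z$, and \eqref{Wedge} follows.
\end{proof}

Acting by $u\in\sG$ changes this Hecke modification by the isomorphism $u|_{y=1}$.
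We can now state the correspondence.

\begin{theorem}[{He and Walpuski \cite[Section 5]{HW}}]\label{Main}
Sending a solution to its scattering map defines a bijection $\MEBE\to\MHecke$.
\end{theorem}

Both halves of the proof use the cover of $M$ by the open sets
\[
  U_-:=M\setminus([y_0,1]\times\{z_0\})\quad\text{and}\quad U_+:=M\setminus([0,y_0]\times\{z_0\}).
\]

\section{Uniqueness}\label{Sec_Uniqueness}

\begin{proof}[Proof of injectivity in Theorem~\ref{Main}]
Let $(A,\phi,\xi)$ and $(A',\phi',\xi')$ be solutions whose scattering maps satisfy $\sigma'=\zeta\sigma$ for an isomorphism $\zeta$.
Use $\fd_y$ and $\fd_y'$ to transport the identity from $y=0$ over $U_-$, and $\zeta$ from $y=1$ over $U_+$.
The results agree on $U_-\cap U_+$ and define an isomorphism $u$ between the two mini-holomorphic Higgs bundles.
We must show that $u\in\sG$.

\step{1}{$u$ is unitary.}
We have $|\del_y\log|u||\leq|\xi|+|\xi'|\lesssim1/r$.
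Integrate this from $y=0$ if $t\leq0$, and from $y=1$ if $t\geq0$, to obtain $\log|u|\lesssim\log(1/r)$ near $p$.
Put $h:=u^*u$.
The metrics $H$ and $Hh$ on the first bundle both solve $\fm=0$, agree at $y=0$, and have vanishing $y$-derivative at $y=1$.
Therefore $v:=\log\tr h$ is subharmonic, $v=\log n$ at $y=0$, $\del_yv=0$ at $y=1$, and $v\lesssim\log(1/r)$ near $p$.

Let $\chi$ be a cut-off function equal to one near $p$ and supported in a small ball.
Since $\Delta r^{-1/2}=\frac14r^{-5/2}(1+O(r^2))$, the function
\[
  \gamma:=\chi r^{-1/2}+c\,y(3-y)
\]
satisfies $\Delta\gamma>0$ if $c$ is large.
Also, $\del_y\gamma>0$ at $y=1$.
For $\delta>0$ the function $v-\delta\gamma$ tends to $-\infty$ at $p$, and can have a maximum neither in the interior nor at $y=1$.
Thus $v-\delta\gamma\leq\log n$, and letting $\delta\to0$ gives $\tr h\leq n$.
Exchanging the two solutions gives $\tr h^{-1}\leq n$.
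Hence $h=1$.

\step{2}{$u$ is singularity preserving.}
Being unitary, $u$ maps $(A,\phi,\xi)$ to $(A',\phi',\xi')$. In particular,
\[
  \nabla_{A_\bk}u=u(A-A_\bk)-(A'-A_\bk)u
  \quad\text{and}\quad
  [\xi_\bk,u]=u(\xi-\xi_\bk)-(\xi'-\xi_\bk)u.
\]
Since $u$ is bounded, induction on the number of derivatives shows that both expressions are $\cO(r^{\alpha-1})$.
Regard $u$ as a family of sections over $S^2$ parametrized by $r$.
Then $r\del_ru$, $\nabla_{S^2}u$, and $[r\xi_\bk,u]$ are $O(r^\alpha)$.
Consequently, $u$ converges as $r\to0$ to a parallel unitary $u_p$ commuting with $\xi_\bk$, and $u-u_p=\cO(r^\alpha)$.
\end{proof}

\section{A H\"older estimate}\label{Sec_Holder}

For functions $K$ with values in the positive definite Hermitian $n\times n$ matrices, defined on open subsets of $\R\times\C$ and of $\C^2$ respectively, put
\[
  \fm_0(K):=-\del_t(K^{-1}K_t)-4\del_{\bar z}(K^{-1}K_z)
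  \quad\text{and}\quad
  \fn(K):=-4\sum_{a=1}^2\del_{\bar w_a}(K^{-1}K_{w_a}).
\]
Thus $\fm_0$ is \eqref{Moment} for $\lambda=1$ and $f=0$.
A (mini-)holomorphic change of frame $K\mapsto g^\dagger Kg$ conjugates either expression by $g$.
The two are related by the \textbf{Hopf map}
\[
  \pi(w_1,w_2)=(t,z):=\big(\tfrac12(|w_1|^2-|w_2|^2),\,w_1w_2\big),
  \qquad r+t=|w_1|^2,\quad r-t=|w_2|^2.
\]
Indeed, on pullbacks $\del_{w_1}=\frac12\bar w_1\del_t+w_2\del_z$ and $\del_{w_2}=-\frac12\bar w_2\del_t+w_1\del_z$.
Upon inserting this into $\fn$, the mixed terms and the derivatives of the coefficients cancel, leaving
\begin{equation}\label{Hopf}
  \fn(K\circ\pi)=|w|^2\,\fm_0(K)\circ\pi.
\end{equation}

\begin{prop}\label{Holder}
Suppose that $K$ is smooth on $\{w\in\C^2:0<|w|\leq1\}$ with $c^{-1}\leq K\leq c$ and $|\fn(K)|\leq c$.
Then $K$ has a limit $K_0$ at the origin, and
\[
  |K(w)-K_0|\leq C|w|^{1/8}
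\]
for a constant $C$ depending only on $n$ and $c$.
\end{prop}

\begin{proof}
All constants below depend only on $n$ and $c$.
With $\Delta=-4\sum\del_{w_a}\del_{\bar w_a}$,
\begin{align*}
  \Delta K&=K\fn(K)-4\sum K_{\bar w_a}K^{-1}K_{w_a},\\
  \Delta(K^{-1})&=-\fn(K)K^{-1}-4\sum K^{-1}K_{w_a}K^{-1}K_{\bar w_a}K^{-1}.
\end{align*}
Both sums are non-negative because $K_{\bar w_a}=K_{w_a}^\dagger$.
Hence $\Delta K\leq8b$ and $\Delta(K^{-1})\leq8b$ for a constant $b>0$.

\step{1}{Let $X$ and $Y$ be constant matrices with $K\leq X$ and $K^{-1}\leq Y$ for $0<|w|\leq\rho\leq 1$.
Denote by $\langle\cdot\rangle$ the average over $|w|=\rho$.
Then, for $0<|w|\leq\rho/2$,}
\[
  K\leq X':=\tfrac78X+\tfrac18\langle K\rangle+b\rho^2
  \quad\text{and}\quad
  K^{-1}\leq Y':=\tfrac78Y+\tfrac18\langle K^{-1}\rangle+b\rho^2.
\]

For a unit vector $v\in\C^n$, the function $v^\dagger(X-K)v+b(\rho^2-|w|^2)$ is non-negative and superharmonic.
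It dominates the Poisson integral of its boundary values.
(To deal with the puncture, add $\delta|w|^{-2}$ and let $\delta\to0$.)
For $|w|\leq\rho/2$ the Poisson kernel, relative to the normalized measure on the sphere, is at least $(1-\frac14)/(\frac32)^4>\frac18$.
Therefore $X-K+b\rho^2\geq\frac18\langle X-K\rangle$.
The argument for $K^{-1}$ is the same.

\step{2}{The gap $\tr(XY)-n$ decays geometrically.}
The product of two non-negative matrices has non-negative trace.
Applied to $X-K$ and $Y-K^{-1}$, this gives $\tr(XK^{-1}+KY)\leq\tr(XY)+n$.
It also gives $\tr(\langle K\rangle\langle K^{-1}\rangle)\leq\tr(XY)$.
Consequently,
\begin{align*}
  \tr\big((\tfrac78X+\tfrac18\langle K\rangle)(\tfrac78Y+\tfrac18\langle K^{-1}\rangle)\big)
  &\leq\tfrac{49}{64}\tr(XY)+\tfrac7{64}(\tr(XY)+n)+\tfrac1{64}\tr(XY)\\
  &=n+\tfrac{57}{64}(\tr(XY)-n).
\end{align*}
Starting from $X_0=Y_0=c$, Step 1 produces bounds $X_j,Y_j$ valid for $0<|w|\leq2^{-j}$.
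Since $X'\leq X+b\rho^2$ and $Y'\leq Y+b\rho^2$, they never exceed $c+2b$.
Thus $\omega_j:=\tr(X_jY_j)-n$ satisfies $\omega_{j+1}\leq\frac{57}{64}\omega_j+C4^{-j}$, and so $\omega_j\lesssim(\frac{57}{64})^j\leq2^{-j/8}$.

\step{3}{Conclusion.}
For $0<|w|\leq2^{-j}$ we have $X_j-K\geq0$ and
\[
  c^{-1}\tr(X_j-K)\leq\tr\big((X_j-K)K^{-1}\big)\leq\omega_j.
\]
The oscillation of $K$ over this punctured ball is therefore $\lesssim2^{-j/8}$.
\end{proof}

\begin{prop}\label{Liouville}
If $\fm_0(K)=0$ on all of $\R\times\C$, and $K$ and $K^{-1}$ are bounded, then $K$ is constant.
\end{prop}

\begin{proof}
By \eqref{Hopf}, Proposition~\ref{Holder} applies to $w\mapsto K(\pi(Rw))$ with $c$ independent of $R$.
Thus $|K(\pi(w))-K(0)|\leq C(|w|/R)^{1/8}$ for $R\geq|w|$. Let $R\to\infty$.
\end{proof}

\section{The model metric}\label{Sec_Model}

For the proof of surjectivity, fix a Hecke modification $(\sE_1,\varphi_1;\eta)$.
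Pull back $(\sE_0,\varphi_0)$ to $U_-$ and $(\sE_1,\varphi_1)$ to $U_+$, set $\fd_y=\del_y$ on both, and glue them by $\eta$.
The result is a mini-holomorphic Higgs bundle $V$ over $M$ with scattering map $\eta$.

The frames $e^\pm$ of \eqref{NormalForm} are mini-holomorphic frames of $V$ over the parts of $U_\pm$ near $p$.
Under the Hopf map, $U_+$ corresponds to $w_1\neq0$ and $U_-$ to $w_2\neq0$.
Hence
\begin{equation}\label{Frame}
  e_j:=w_1^{k_j}e_j^+=w_2^{-k_j}e_j^-
\end{equation}
defines a frame of $\pi^*V$ over a punctured ball in $\C^2$.
Choose a metric $K_*$ on $V$ which equals $H_0$ at $y=0$, is independent of $y$ near $y=1$, and near $p$ makes the frames $e^\pm$ orthogonal with
\[
  |e_j^\pm|^2=(r\pm t)^{\mp k_j}.
\]
The last condition says that $e$ is orthonormal.

\begin{prop}\label{Model}
Near $p$, we have $\fm_0(K_*)=0$, the norm $|\varphi|_{K_*}$ is bounded, and $(V,K_*,A_{K_*},\xi_{K_*})$ is isomorphic to the Dirac monopole.
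\end{prop}

\begin{proof}
The first claim follows from \eqref{Hopf}, since $K_*$ is constant in the frame $e$.
In this frame the matrix of $f$ is holomorphic on a punctured ball in $\C^2$, hence bounded by Hartogs' theorem.
By \eqref{Chern}, $i\xi_{K_*}=-\diag(k_1,\dots,k_n)/2r=i\xi_\bk$.
Proposition~\ref{Split}, for the Euclidean metric and $\varphi=0$, then gives $F_{A_{K_*}}=F_{A_\bk}$.
The punctured ball is simply connected, so a Hermitian line bundle with connection over it is determined by its curvature.
\end{proof}

We identify $(V,K_*)$ with $(E_\bk,H_\bk)$ near $p$ accordingly.
Extend $r$ to a smooth positive function on $M$ which is independent of $y$ near $y=1$.

For a small fixed $\delta>0$, every $x\in M$ has a \textbf{scaled chart}.
This is a coordinate ball of radius $\delta r(x)$ around $x$, dilated by $1/r(x)$, together with a mini-holomorphic frame in which $\lambda^{\pm1}$, $K_*^{\pm1}$, and $f$ are bounded in every $C^j$ independently of $x$.
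Away from $p$ such charts exist by compactness.
Near $p$, take the frame $r(x)^{\pm k_j/2}e_j^\pm$ if $\pm t(x)\geq0$.
The bounds on $K_*$ then follow from homogeneity, and those on $f$ from Proposition~\ref{Model} and Cauchy's estimates.
An endomorphism is $\cO(r^\beta)$ if and only if each of its $C^j$ norms in the scaled chart at $x$ is $O(r(x)^\beta)$.
In particular, $\varphi=\cO(1)$.

Call a metric $K=K_*h$ \textbf{tame} if $h$ and $h^{-1}$ are $\cO(1)$.
For such a metric $\del_y(K^{-1}K_y)=O(r^{-2})$.
By \eqref{Lambda}, it follows that near $p$
\begin{equation}\label{Flat}
  \lambda\,\fm(K)-\fm_0(K)=(1-\lambda)\,\del_y(K^{-1}K_y)+4[f,f^*]=O(1).
\end{equation}
Taking $K=K_*$ shows that $\fm(K_*)$ is bounded on $M$.

\section{Construction of $K$}\label{Sec_Construction}

\begin{prop}\label{Existence}
$V$ admits a tame metric $K$ such that $\fm(K)=0$, $K=H_0$ at $y=0$, and $K_y=0$ at $y=1$.
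\end{prop}

Reflect $M$, $V$, $K_*$, and $r$ across $y=1$.
This gives smooth data over $[0,2]\times\Sigma$ minus two points, and \eqref{Moment} is invariant under $y\mapsto2-y$.
For small $\epsilon>0$, let $N_\epsilon$ be the compact manifold with boundary on which $r\geq\epsilon$.
Choose $c>0$ with $-2c\leq\fm(K_*)\leq2c$, and put
\[
  q:=c\,y(2-y)\quad\text{and}\quad K_\pm:=e^{\pm q}K_*.
\]
Since $\Delta q=2c$, we have $\fm(K_-)\leq0\leq\fm(K_+)\leq4c$.
For $\tau\in[0,1]$ consider the Dirichlet problem
\begin{equation}\label{Path}
  K\fm(K)=\tau K_+\fm(K_+)\quad\text{on }N_\epsilon,\qquad K=K_+\quad\text{on }\del N_\epsilon.
\end{equation}
Every solution satisfies $\fm(K)\geq0$.

\begin{prop}\label{Apriori}
There are constants $C_j$, independent of $\epsilon$ and $\tau$, such that every smooth solution $K=K_*h$ of \eqref{Path} satisfies
\[
  |h^{-1}|\leq C_0\quad\text{and}\quad r^j|\nabla^jh|\leq C_j\quad\text{for all }j\geq0.
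\]
Here the norms and the connection are those of $K_*$.
\end{prop}

\begin{proof}
\leavevmode
\step{1}{$h$ and $h^{-1}$ are bounded.}
By Proposition~\ref{Identities}(1),
\[
  \Delta\tr(K^{-1}K_-)\leq0
  \quad\text{and}\quad
  \Delta\tr(K_+^{-1}K)\leq\tau\tr\fm(K_+)\leq\Delta(2nq).
\]
The maximum principle gives $\tr(K^{-1}K_-)\leq n$ and $\tr(K_+^{-1}K)\leq n+2nq$.

\step{2}{$G:=\max r|\nabla h|$ is bounded.}
In a scaled chart, $1+|\rd K|$ is comparable to $1+r|\nabla h|$, and \eqref{Path} reads
\begin{equation}\label{Local}
  \Delta K+K_yK^{-1}K_y+\frac4\lambda K_{\bar z}K^{-1}K_z=S(\cdot,K).
\end{equation}
Here $S$ is a smooth function of the point and the value of $K$.
On the range permitted by Step 1, it and its derivatives are uniformly bounded.

Suppose that $G\to\infty$ along a sequence of solutions, with $\epsilon$ and $\tau$ allowed to vary.
Take the scaled chart at a point where the maximum is attained and dilate it by a further factor $G$.
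Now $|\rd K|\lesssim1$ and $|\rd K(0)|\gtrsim1$.
The right-hand side of \eqref{Local} acquires a factor $G^{-2}$, and so $\Delta K$ is bounded.
Along a subsequence, the domains converge smoothly to $\R^3$ or to a closed half-space, and $\lambda$ and $K_+$ converge smoothly to constants.
By \eqref{Linear} applied to $K-K_+$, a further subsequence converges in $C^1_{\mathrm{loc}}$, up to the boundary, to a limit $K_\infty$.
This limit is bounded with bounded inverse, and $\rd K_\infty(0)\neq0$.
It solves \eqref{Local} with $S=0$ and constant $\lambda$, and is therefore smooth.
After rescaling $z$, this equation is $\fm_0(K_\infty)=0$.

If the domain is $\R^3$, this contradicts Proposition~\ref{Liouville}.
If it is a half-space, then $K_\infty$ equals a constant $K_0$ on the boundary.
By Proposition~\ref{Identities}(2), $\tr(K_0^{-1}K_\infty+K_\infty^{-1}K_0)-2n$ is subharmonic.
A bounded subharmonic function on a half-space which vanishes on the boundary is non-positive.
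Thus $K_\infty=K_0$, which is again a contradiction.

\step{3}{The higher derivatives are bounded.}
By \eqref{Local} and Step 2, $\Delta K$ is uniformly bounded in scaled charts.
The first estimate in \eqref{Linear} bounds $K$ in $C^{1,1/4}$.
The second, together with \eqref{Local}, bounds it inductively in every $C^{j,1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Existence}]
Fix $\epsilon$, and consider the set of $\tau\in[0,1]$ for which \eqref{Path} has a smooth solution.
It contains $1$, with solution $K_+$, and it is closed by Proposition~\ref{Apriori}.
At a solution, the linearized Dirichlet problem has principal part $\Delta$, and it is injective by Proposition~\ref{Identities}(3) and the maximum principle.
Having index zero, it is an isomorphism $C^{2,1/4}\to C^{0,1/4}$.
By the implicit function theorem and elliptic regularity, the set is open.
Hence there is a solution $K^\epsilon$ for $\tau=0$.

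By Proposition~\ref{Identities}(2) this solution is unique.
It is therefore invariant under the reflection, so that $K^\epsilon_y=0$ at $y=1$.
At $y=0$ it equals $K_+=H_0$.
By Proposition~\ref{Apriori} and Arzel\`a--Ascoli, $K^\epsilon$ converges in $C^\infty_{\mathrm{loc}}(M)$ along a sequence $\epsilon\to0$, and the limit is a tame metric.
\end{proof}

\section{Singularity analysis}\label{Sec_Singularity}

\begin{prop}\label{Asymptotics}
If $K=K_*h$ is tame and $\fm(K)=0$, then $h-h_0=\cO(r^\alpha)$ for $\alpha=1/32$ and a positive $A_\bk$-parallel endomorphism $h_0$ commuting with $\xi_\bk$.
\end{prop}

\begin{proof}
Let $\tilde K$ be the matrix of $\pi^*K$ in the frame \eqref{Frame}.
This frame is $K_*$-orthonormal, so $\tilde K$ is also the matrix of $\pi^*h$, and $\tilde K^{\pm1}$ are bounded.
By \eqref{Flat} and \eqref{Hopf}, $\fn(\tilde K)$ is bounded.
Proposition~\ref{Holder}, after a dilation, gives a positive matrix $h_0$ with $\tilde K-h_0=O(|w|^{1/8})$.

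The action $(w_1,w_2)\mapsto(e^{i\theta}w_1,e^{-i\theta}w_2)$ preserves $\pi$ and multiplies the entry $\tilde K_{j\ell}$ by $e^{i(k_\ell-k_j)\theta}$.
Hence $(h_0)_{j\ell}=0$ unless $k_j=k_\ell$.
Such a constant matrix defines an $A_\bk$-parallel endomorphism of $V$ near $p$ which commutes with $\xi_\bk$.

Since $|w|^2=2r$, in scaled charts $h-h_0$ is $O(r^{1/16})$ in $C^0$.
By tameness, it is bounded in every $C^{2j}$.
The interpolation inequality $\|\cdot\|_{C^j}^2\lesssim\|\cdot\|_{C^0}\|\cdot\|_{C^{2j}}$ shows that it is $O(r^{1/32})$ in every $C^j$.
\end{proof}

\begin{proof}[Proof of surjectivity in Theorem~\ref{Main}]
Take $K=K_*h$ from Proposition~\ref{Existence}.
By Proposition~\ref{Split} and \eqref{Chern}, the triple $(A_K,\phi_K,\xi_K)$ on $(V,K)$ satisfies \eqref{EBE} and \eqref{BC}.
Its scattering map is $\eta$.

Frame $(V,K)$ by the isometry $g:=h^{1/2}\colon(V,K)\to(V,K_*)=(E_\bk,H_\bk)$.
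By Proposition~\ref{Asymptotics}, $g-h_0^{1/2}=\cO(r^\alpha)$, and $h_0^{1/2}$ commutes with $D_1$ and $D_2$.
Therefore
\[
  gD_ag^{-1}-D_a=-[D_a,g-h_0^{1/2}]\,g^{-1}=\cO(r^{\alpha-1})\quad\text{for }a=1,2,
  \qquad g\varphi g^{-1}=\cO(1).
\]
Under \eqref{Dictionary}, the operators $gD_ag^{-1}$ correspond to $g_*(A_K,\xi_K)$, and the operators $D_a$ to $(A_\bk,\xi_\bk)$.
These estimates and their $K_*$-adjoints thus give \eqref{Dirac}.

It remains to move the solution to $(E,H)$.
Isometries $(V,K)\to(E,H)$ are given over $\{0\}\times\Sigma$ and, by the two framings, over a closed punctured ball around $p$.
As $\mathrm U(n)$ is connected, they extend over an arc joining the ball to $\{0\}\times\Sigma$.
The union $Z$ of the surface, the arc, and the ball is a deformation retract of $[0,1]\times\Sigma$.
By excision, $H^*(M,Z\setminus\{p\})$ vanishes for all coefficient groups.
Hence nothing obstructs an extension to an isometry over $M$, which we may take to be smooth.
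It carries our solution to a point of $\MEBE$ that maps to the class of $(\sE_1,\varphi_1;\eta)$.
\end{proof}

\appendix
\section{Several singularities}\label{Sec_Several}

Let $p_\nu=(y_\nu,z_\nu)$ be points with $0<y_1<\dots<y_m<1$, and let $\bk_1,\dots,\bk_m$ be types.
Define $\MEBE$ as before, with a Dirac type singularity of type $\bk_\nu$ at each $p_\nu$.
Let $\MHecke$ consist of the chains of Hecke modifications $\eta_\nu$ from $(\sE_{\nu-1},\varphi_{\nu-1})$ to $(\sE_\nu,\varphi_\nu)$ at $z_\nu$ of type $\bk_\nu$, up to isomorphisms $\zeta_\nu$ with $\zeta_0=1$ and $\zeta_\nu\eta_\nu=\eta_\nu'\zeta_{\nu-1}$.
Applying Proposition~\ref{Scattering} between slices that separate the $p_\nu$ defines a map $\MEBE\to\MHecke$.

\begin{theorem}[{He and Walpuski \cite[Appendix A]{HW}}]
This map is bijective.
\end{theorem}

\begin{proof}
In Section~\ref{Sec_Uniqueness}, obtain $u$ by transporting each $\zeta_\nu$ from its slice, and include in $\gamma$ one term $\chi r^{-1/2}$ for each point.
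In Section~\ref{Sec_Model}, glue the pullbacks of all the $\sE_\nu$ and use the model metric near each $p_\nu$.
Section~\ref{Sec_Construction} is unchanged, and Proposition~\ref{Asymptotics} is local.
In the final step, join the $m$ balls to $\{0\}\times\Sigma$ by disjoint arcs.
\end{proof}

\begin{thebibliography}{FWYY26}

\bibitem[BS94]{BS}
S.~Bando and Y.-T.~Siu.
\emph{Stable sheaves and Einstein--Hermitian metrics}.
Geometry and analysis on complex manifolds, World Scientific (1994), 39--50.

\bibitem[Caf82]{Caf}
L.~A.~Caffarelli.
\emph{Regularity theorems for weak solutions of some nonlinear systems}.
Comm. Pure Appl. Math. 35 (1982), 833--838.

\bibitem[CH11]{CH}
B.~Charbonneau and J.~Hurtubise.
\emph{Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface}.
Int. Math. Res. Not. (2011), 175--216. arXiv:0812.0221.

\bibitem[Don85]{Don85}
S.~K.~Donaldson.
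\emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}.
Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem[Don92]{Don92}
S.~K.~Donaldson.
\emph{Boundary value problems for Yang--Mills fields}.
J. Geom. Phys. 8 (1992), 89--122.

\bibitem[FWYY26]{FWYY}
J.~Fan, M.~Wang, X.~Yang, and S.-T.~Yau.
\emph{Existence of Hermitian metrics with prescribed Hermitian--Yang--Mills tensors II}.
arXiv:2604.02679.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer (2001).

\bibitem[HW19]{HW}
S.~He and T.~Walpuski.
\emph{Hecke modifications of Higgs bundles and the extended Bogomolny equation}.
J. Geom. Phys. 146 (2019), 103487. arXiv:1812.08994.

\bibitem[JSW18]{JSW}
A.~Jacob, H.~S\'a Earp, and T.~Walpuski.
\emph{Tangent cones of Hermitian Yang--Mills connections with isolated singularities}.
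Math. Res. Lett. 25 (2018), 1429--1445.

\bibitem[KW07]{KW}
A.~Kapustin and E.~Witten.
\emph{Electric-magnetic duality and the geometric Langlands program}.
Commun. Number Theory Phys. 1 (2007), 1--236. arXiv:hep-th/0604151.

\bibitem[Kro85]{Kro}
P.~B.~Kronheimer.
\emph{Monopoles and Taub--NUT metrics}.
M.Sc. thesis, Oxford (1985).

\bibitem[LLZ17]{LLZ}
C.~Li, J.~Li, and X.~Zhang.
\emph{A mean value formula and a Liouville theorem for the complex Monge--Amp\`ere equation}.
arXiv:1709.05754.

\bibitem[Moc17]{Moc}
T.~Mochizuki.
\emph{Kobayashi--Hitchin correspondence for analytically stable bundles}.
arXiv:1712.08978.

\bibitem[MY17]{MY}
T.~Mochizuki and M.~Yoshino.
\emph{Some characterizations of Dirac type singularity of monopoles}.
Comm. Math. Phys. 356 (2017), 613--625. arXiv:1702.06268.

\bibitem[Nor11]{Nor}
P.~Norbury.
\emph{Magnetic monopoles on manifolds with boundary}.
Trans. Amer. Math. Soc. 363 (2011), 1287--1309. arXiv:0804.3649.

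\bibitem[Sim88]{Sim}
C.~T.~Simpson.
\emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}.
J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[WYY26]{WYY}
M.~Wang, X.~Yang, and S.-T.~Yau.
\emph{Existence of Hermitian metrics with prescribed Hermitian--Yang--Mills tensors I}.
arXiv:2603.10611.

\bibitem[Wit18]{Wit}
E.~Witten.
\emph{More on gauge theory and geometric Langlands}.
Adv. Math. 327 (2018), 624--707. arXiv:1506.04293.

\bibitem[Yos19]{Yos}
M.~Yoshino.
\emph{A Kobayashi--Hitchin correspondence between Dirac-type singular mini-holomorphic bundles and HE-monopoles}.
arXiv:1902.09995.

\end{thebibliography}

\end{document}
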